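\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\C}{{\mathbb{C}_\infty}}
\newcommand{\K}{{K_\infty}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sf}{Sf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}

\newtheorem{teo}{Theorem}[section]
\newtheorem{Teo}{Theorem}
\newtheorem*{Teo*}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
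\newtheorem{Def}[teo]{Definition}
\newtheorem{Deff}[Teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\title{Pellarin's identity and Eisenstein-like series\\ for Anderson modules of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferraro attached to a Drinfeld module $\phi$ a universal Anderson eigenvector $\omega_\phi$ and a universal dual eigenvector $\zeta_\phi$. He showed that $\zeta_\phi$ is an Eisenstein-like series over the period lattice and that the dot products $\zeta_\phi\cdot\omega_\phi^{(k)}$ are rational, and he computed their generating series.

We extend these three results to all uniformizable Anderson modules, of any dimension, over any curve, abelian or not. Uniformizability cannot be dropped: it is equivalent to the formula for the generating series. For abelian modules, the dot product restricts to the Hartl--Juschka pairing.

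In the Eisenstein-like series, the inverse of a period is replaced by the gradient at that period of an explicit infinite product. As an application, we write the coefficients of the logarithm of a uniformizable abelian module as lattice sums.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth, projective, geometrically irreducible curve over $\F_q$, let $\infty$ be a closed point, and let $A$ be the ring of functions regular away from $\infty$. We write $\K$ for the completion of $\Frac(A)$ at $\infty$, $\C$ for a completed algebraic closure of $\K$, and $\Omega$ for the module of K\"ahler differentials of $A$.

An Anderson module $(E,\phi)$ of dimension $d$ is an action $\phi:A\to\Mat_d(\C[\tau])$ on $E=\mathbb{G}_a^d$, subject to a condition on its derivative. Drinfeld modules are the case $d=1$. There is always an exponential map $\exp:\Lie(E)\to E(\C)$, whose kernel $\Lambda$ is the period lattice. When $d>1$ three things change. The exponential is no longer a product over $\Lambda$. It may fail to be surjective, and $E$ is called \emph{uniformizable} when it is surjective. Finally, the motive of $E$ may fail to be finitely generated over $\C\otimes A$, and $E$ is called \emph{abelian} when it is finitely generated.

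\subsubsection*{The case of Drinfeld modules.}

For $A=\F_q[t]$, Pellarin \cite{Pel12} proved that the product of $\sum_{a\neq0}a(t)/a(\theta)$ with the Anderson--Thakur function is a rational function of $t$. Green and Papanikolas \cite{GP18} proved an analogue for elliptic curves.

In the article \cite{Fer25}, Ferraro treated all Drinfeld modules. He replaced the Anderson--Thakur function by the universal Anderson eigenvector $\omega_\phi$, and multiplication by a dot product with values in $\C\hot\otimes\Omega$. He also introduced the functor $\Sf_{\phi^*}$ of eigenvectors of the adjoint action $\phi^*$. We recall these notions in Section~\ref{sec:prelim}.

\begin{Teo*}[{\cite[Thms. 6.4, 7.3, 7.18]{Fer25}}]
Let $\phi$ be a Drinfeld module. Then $\Sf_{\phi^*}$ is represented by $\Lambda$, with universal object
\[\zeta_\phi=-\sum_{\lambda\in\Lambda\setminus\{0\}}\lambda^{-1}\otimes\lambda.\]
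The forms $\zeta_\phi\cdot\omega_\phi^{(k)}$ are rational, they are regular for $k>0$, and
\begin{equation}\label{eq:main}
\sum_{k\in\Z}\bigl(\zeta_\phi\cdot\omega_\phi^{(k)}\bigr)(c)\,\tau^k=\Phi_c^*-\hat\Phi_c\qquad\text{for all }c\in\K.
\end{equation}
Here $\Phi$ and $\hat\Phi$ are the extensions of $\phi$ and $\phi^*$ to ring homomorphisms $\K\to\C\ls{\tau}$ with continuous coefficients.
\end{Teo*}

Later work has stayed in dimension one. Bassil and Papanikolas \cite{BP26} applied this theorem to Gauss--Thakur sums over $\F_q[t]$. Hu, Yau and Yu \cite{HYY26} computed the rational forms in rank one by finite traces. The last part of Ferraro's thesis \cite{FerT} takes up Anderson modules and formulates conjectures about them.

\subsubsection*{Pellarin's identity in any dimension.}

In dimension $d$, both $\omega_\phi$ and $\zeta_\phi$ have $d$ coordinates, so $\zeta_\phi\cdot\omega_\phi^{(k)}$ is a $d\times d$ matrix of differential forms. Our first result determines exactly when \eqref{eq:main} holds.

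\begin{Teo}[Thms. \ref{teo:universal}, \ref{teo:main}, \ref{teo:rational}]\label{T1}
For an arbitrary Anderson $A$-module $(E,\phi)$ of dimension $d$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is uniformizable.
\item[(ii)] The adjoint $\phi^*$ extends to a ring homomorphism $\hat\Phi:\K\to\Mat_d(\C\ls{\tau})$ with continuous coefficients, and some $\zeta_\phi\in(\C\hot\Lambda)^{1\times d}$ satisfies \eqref{eq:main}.
\end{enumerate}
In this case $\zeta_\phi$ is unique, the pair $(\Lambda,\zeta_\phi)$ represents $\Sf_{\phi^*}$, and the entries of $\zeta_\phi\cdot\omega_\phi^{(k)}$ are rational for all $k\in\Z$.
\end{Teo}

The proof in \cite{Fer25} rests on Poonen's duality \cite{Poo96} and on estimates from the product expansion of $\exp$. We use neither. Instead we expand the resolvent of $\phi_t$ once in powers of $\tau$ and once in powers of $\tau^{-1}$, and take the difference.

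For Drinfeld modules over $\F_q[t]$, Ferraro also identified the dot product with the pairing of Hartl and Juschka \cite{HJ20}. Gazda and Maurischat \cite{GM25} have since described that pairing by a residue in $\tau$. Combining their description with Theorem~\ref{T1} removes both restrictions.

\begin{Teo}[Thm. \ref{teo:rational}, Cor. \ref{cor:HJ}]
Let $E$ be uniformizable and abelian. The entries of $\zeta_\phi\cdot\omega_\phi^{(k)}$ are regular for $k>0$, and the dot product restricts to the Hartl--Juschka pairing.
\end{Teo}

\subsubsection*{Eisenstein-like series.}

It remains to give a meaning to $\lambda^{-1}$ when $\lambda$ is a vector. We show that a uniformizable module has coordinates, and an element $t\in A\setminus\F_q$, for which $\phi_t^{-1}$ is a power series in $\tau^{-1}$. For abelian modules any coordinates work. Division by $\phi_t$ then has a well-defined space of remainders. A \emph{frame} is a basis $u=(u_1,\dots,u_r)$ of this space. It satisfies $\tau u\equiv\mathsf{A}u$ modulo $\phi_t$ for some $\mathsf A\in\GL_r(\C)$. Let $\partial_t$ be the derivative of $\phi_t$.

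\begin{Deff}[Def. \ref{def:Delta}]
For $y\in E(\C)$ and $x\in\Lie(E)$, set
\[\delta(y)\coloneqq\det\Bigl(1-\mathsf A^{-1}\diag\bigl(u_1(y)^{q-1},\dots,u_r(y)^{q-1}\bigr)\Bigr),\qquad
\Delta(x)\coloneqq\prod_{n\geq1}\delta\bigl(\exp(\partial_t^{-n}x)\bigr).\]
For a nonzero period $\lambda$, let $\lambda^\vee\in\mathbb{C}_\infty^{1\times d}$ be the gradient of $\Delta$ at $\lambda$.
\end{Deff}

For a Drinfeld module with the frame $1,\tau,\dots,\tau^{r-1}$, the product telescopes to $\exp(x)/x$, so $\lambda^\vee=\lambda^{-1}$. The next theorem therefore contains Ferraro's formula.

\begin{Teo}[Thms. \ref{teo:eisenstein}, \ref{teo:decay}, Cor. \ref{cor:log}]\label{T4}
Let $E$ be uniformizable. For every frame and every ultrametric norm on $\Lie(E)$,
\[\zeta_\phi=-\lim_{R\to\infty}\ \sum_{\lambda\in\Lambda,\ 0<\|\lambda\|\leq R}\lambda^\vee\otimes\lambda.\]
For a suitable choice of $t$ and of the frame, $\lambda^\vee=O(\|\lambda\|^{-\kappa})$ with $\kappa>0$, so the series converges unconditionally. If $E$ is abelian, any $\kappa<1$ can be achieved, and for $\kappa>1/q$ the coefficients of the logarithm $\sum_kl_k\tau^k$ are
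\[l_k=-\sum_{\lambda\in\Lambda\setminus\{0\}}\lambda\,(\lambda^\vee)^{(k)}\qquad(k\geq1).\]
\end{Teo}

The product $\Delta$, and the transfer operator used to study it, are modelled on interpolating refinable functions in wavelet theory \cite{DD89,Law91}. The use of polynomials of degree less than $q$ in each $u_j$ follows the digit principle \cite{Con00}. In dimension one, identities between lattice sums and Anderson generating functions appear in \cite{PP16,CG21}.

\subsubsection*{Two examples.}

The summand $\lambda^\vee$ involves the exponential and depends on choices, although the sum does not. The examples of Section~\ref{sec:examples} rule out two simpler statements. For the tensor powers of the Carlitz module, no summand can be homogeneous under all of $A$, as $\lambda^{-1}$ is. A family of non-abelian modules of dimension two shows that $\zeta_\phi$ is not determined by the lattice $\Lambda\subseteq\Lie(E)$. The same family shows that regularity for $k>0$ can fail when $E$ is not abelian.

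\section{Anderson eigenvectors and the dot product}\label{sec:prelim}

\subsection{Definitions}

Unlabelled tensor products are over $\F_q$, and $p$ is the characteristic. We write $\sigma\coloneqq\tau^{-1}$, and $z^{(k)}$ for the $k$-th Frobenius twist of $z$. For a series $Q=\sum_kQ_k\tau^k$ with matrix coefficients, possibly infinite in both directions, we set $(Q)_k\coloneqq Q_k$ and $Q^*\coloneqq\sum_k\tau^{-k}Q_k^{\top}$. If $Q$ is a polynomial, it acts on columns from the left and on rows from the right:
\[Q(y)\coloneqq\sum_kQ_ky^{(k)},\qquad z*Q\coloneqq\sum_k(zQ_k)^{(-k)}.\]
Thus $z*Q$ is the transpose of $Q^*(z^\top)$. We use the same notation for matrices $y$ and $z$.

An \emph{Anderson $A$-module} is $E=\mathbb G_a^d$ together with an $\F_q$-algebra homomorphism $\phi:A\to\Mat_d(\C[\tau])$ such that $\partial_a-a$ is nilpotent for all $a$, where $\partial_a\coloneqq(\phi_a)_0$. We use the following standard facts (see \cite[\S3]{Fer25}, \cite{GM21}, \cite{Mau24}).
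\begin{itemize}
\item The action $\partial$ on $\Lie(E)=\mathbb{C}_\infty^d$ extends continuously to $\K$.
\item There is a unique entire series $\exp=\sum_{i\geq0}e_i\tau^i$ with $e_0=1$ and $\exp\circ\,\partial_a=\phi_a\circ\exp$. It is an analytic isomorphism near $0$, with inverse $\log=\sum_il_i\tau^i$.
\item The kernel $\Lambda$ of $\exp$ is a discrete, finitely generated projective $A$-module. Its bounded subsets are finite, and $\K\Lambda/\Lambda$ is compact.
\end{itemize}
For $c\in\K$ we put $\Phi_c\coloneqq\exp\circ\,\partial_c\circ\log\in\Mat_d(\C\ps{\tau})$. The \emph{motive} of $E$ is $M\coloneqq\C[\tau]^{1\times d}$, on which $a$ acts by $m\mapsto m\phi_a$.

Let $L$ be a discrete $A$-module with $\F_q$-basis $(\ell_n)$. The completed tensor product $\C\hot L$ consists of the series $\sum_nz_n\otimes\ell_n$ with $z_n\to0$. It is also the space of continuous $\F_q$-linear maps from the Pontryagin dual of $L$ to $\C$. By residue duality, the dual of $\Omega$ is $\K/A$, and the dual of $\Hom_A(\Lambda,\Omega)$ is $\K\Lambda/\Lambda$ (see \cite[\S2]{Fer25}). As in that paper, the sign is chosen so that $dt(t^{-1})=1$ when $A=\F_q[t]$.

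An element $h\in\C\hot\Omega$ is \emph{regular} if it lies in $\C\otimes\Omega$, that is, if it vanishes on an open subgroup of $\K/A$. It is \emph{rational} if $fh$ is regular for some nonzero $f\in\C\otimes A$.

\begin{Def}
The set $\Sf_{\phi^*}(L)$ of \emph{dual Anderson eigenvectors} consists of the rows $z\in(\C\hot L)^{1\times d}$ such that $z*\phi_a=(1\otimes a)z$ for all $a\in A$. The \emph{universal Anderson eigenvector} $\omega_\phi\in(\C\hot\Hom_A(\Lambda,\Omega))^d$ is the column that corresponds to $\exp:\K\Lambda/\Lambda\to\mathbb{C}_\infty^d$.
\end{Def}

The evaluation map $\Lambda\times\Hom_A(\Lambda,\Omega)\to\Omega$ induces the \emph{dot product}. By \cite[Lemma 7.2]{Fer25}, for $z=\sum_nz_n\otimes\lambda_n$ and $f:\K\Lambda/\Lambda\to\C$ it is given by
\[(z\cdot f)(c)=\sum_nz_nf(\partial_c\lambda_n)\qquad(c\in\K).\]
For a row $\zeta\in(\C\hot\Lambda)^{1\times d}$, we denote by $\zeta\cdot\omega_\phi^{(k)}$ the matrix with $(i,j)$ entry $\zeta_i\cdot\omega_{\phi,j}^{(k)}$.

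\subsection{Reduction to one variable}

Fix $t\in A\setminus\F_q$, and call $\theta$ its image in $\C$. Let $\T\coloneqq\C\hot\F_q[t]$ be the Tate algebra. Fix a basis $\pi_1,\dots,\pi_r$ of $\Lambda$ over $\F_q[t]$. We write $[\lambda]\in\F_q[t]^r$ for the coordinates of a period, and $[a]$ for the matrix of $a\in A$ acting on $\Lambda$. The basis identifies $\C\hot\Lambda$ with $\T^r$, so a row $\zeta\in(\C\hot\Lambda)^{1\times d}$ becomes a matrix in $\Mat_{r\times d}(\T)$. Set
\[\omega_x\coloneqq\sum_{n\geq0}\exp(\partial_t^{-n-1}x)\,t^n\in\T^d,\qquad W\coloneqq(\omega_{\pi_1}|\cdots|\omega_{\pi_r}),\qquad P\coloneqq\phi_t-t.\]
Then $P(W)=0$, $\omega_\lambda=W[\lambda]$ and $\phi_a(W)=W[a]$. Since $|\theta|>1$, the constant term $\partial_t-t$ of $P$ lies in $\GL_d(\T)$. Hence $P$ has an inverse
\[G_+=\sum_{n\geq0}\Phi_{t^{-n-1}}\,t^n\in\Mat_d(\T\ps{\tau}).\]

Put $\Sigma\coloneqq\sum_{k\in\Z}\tau^k$. Since $\tau\Sigma=\Sigma\tau=\Sigma$, for matrices $F,F'$ over $\T$ and $Q$ over $\T[\tau]$ we have
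\begin{equation}\label{eq:Sigma}
Q\,F\Sigma F'=Q(F)\,\Sigma F',\qquad F\Sigma F'\,Q=F\Sigma\,(F'*Q).
\end{equation}

\begin{lemma}\label{lem:mu}
Let $\zeta=\sum_nz_n\otimes\lambda_n\in(\C\hot\Lambda)^{1\times d}$ have matrix $Z$. For $c\in\K$, set $\mu_c\coloneqq\bigl(\sum_k(\zeta\cdot\omega_\phi^{(k)})(c)\tau^k\bigr)^*$. Then
\[\mu_c=\sum_n\exp(\partial_c\lambda_n)\,\Sigma\,z_n,\qquad\mu_{ac}=\phi_a\mu_c\quad(a\in A),\qquad\sum_{i\geq0}\mu_{t^{-i-1}}\,t^i=W\Sigma Z.\]
\end{lemma}
\begin{proof}
The first formula is the definition of the dot product, after taking adjoints. The second follows from the first and \eqref{eq:Sigma}. The left side of the third is $\sum_n\omega_{\lambda_n}\Sigma z_n=W\Sigma\sum_n[\lambda_n]z_n$.
\end{proof}

\section{The resolvent and the universal dual eigenvector}

\subsection{A criterion for uniformizability}

Let $\cM\coloneqq\T[\tau]^{1\times d}/\T[\tau]^{1\times d}P=\T\otimes_{\C[t]}M$, and consider the $\T$-linear map
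\[\iota:\cM\to\T^{1\times r},\qquad m\mapsto m(W).\]
We show that $E$ is uniformizable exactly when $\iota$ is bijective. For abelian modules this is Anderson's criterion \cite[Thm. 4]{And86}, and Maurischat has a version for non-abelian modules \cite[Thm. 8.1]{Mau24}. We give a proof of the form that we need.

For nonzero $f\in\F_q[t]$, the map $\phi_f$ is a separable isogeny. Restricting additive polynomials to its kernel therefore gives
\begin{equation}\label{eq:torsion}
\cM/f\cM=M/M\phi_f\cong\Hom_{\F_q}(E[f],\C).
\end{equation}

\begin{lemma}\label{lem:surj}
The map $\iota$ is surjective. Equivalently, $V(W)=1$ for some $V\in\Mat_{r\times d}(\T[\tau])$.
\end{lemma}
\begin{proof}
Let $0\neq f\in\F_q[t]$, and let $m\in M$ satisfy $m(W)\equiv0\bmod f$. View elements of $\T$ as functions on $\F_q\ls{t^{-1}}/\F_q[t]$. Then $m(\omega_\lambda)$ is the function $c\mapsto m(\exp(\partial_c\lambda))$, and multiples of $f$ vanish at $1/f$. So $m$ vanishes on $\exp(\partial_f^{-1}\Lambda)$, a subspace of $E[f]$ of dimension $r\deg f$. By \eqref{eq:torsion}, the image of $\iota$ modulo $f$ has dimension at least $r\deg f$. Hence $\iota$ is surjective modulo $f$, and its cokernel $\mathcal Q$ satisfies $\mathcal Q=f\mathcal Q$.

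Taking $f=t$, Nakayama's lemma shows that the annihilator of $\mathcal Q$ is nonzero. It is thus generated by a unique monic $g\in\C[t]$ with all roots in the closed unit disc. The image of $\iota$ is spanned by the rows of the $W^{(k)}$ with $k\geq0$. Those with $k\geq1$ suffice, because $P(W)=0$ and $\partial_t-t$ is invertible. So the image equals its own twist, and $g^{(1)}=g$. Therefore $g\in\F_q[t]$ and $\mathcal Q=g\mathcal Q=0$.
\end{proof}

\begin{lemma}\label{lem:identities}
Suppose that $\iota$ is injective. There are matrices $\nu,H,Y,J$ over $\T[\tau]$ such that
\begin{gather}
(1-\tau)V=\nu P,\qquad WV+HP=1,\qquad PW=Y(1-\tau),\label{eq:id1}\\
Y\nu+PH=1,\qquad\nu Y=1-(1-\tau)J.\label{eq:id2}
\end{gather}
All products here are products of matrices over $\T[\tau]$.
\end{lemma}
\begin{proof}
The operators $(1-\tau)V$ and $1-WV$ annihilate $W$, so they are left multiples of $P$. This defines $\nu$ and $H$. Every matrix $Q$ over $\T[\tau]$ has the form $Q(1)+Q'(1-\tau)$. Applying this to $PW$ and $VW$ gives $PW=Y(1-\tau)$ and $VW=1-J(1-\tau)$. Finally,
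\[P=PWV+PHP=(Y\nu+PH)P,\qquad\nu Y(1-\tau)=(1-\tau)VW=\bigl(1-(1-\tau)J\bigr)(1-\tau).\]
We cancel $P$ and $1-\tau$, which are invertible over $\T\ps{\tau}$.
\end{proof}

\begin{prop}\label{prop:criterion}
The module $E$ is uniformizable if and only if $\iota$ is injective.
\end{prop}
\begin{proof}
The ring $\C(t)[\tau]$ is Euclidean, and $P$ is invertible over $\C(t)\ps{\tau}$. Hence
\begin{equation}\label{eq:triangular}
QP\text{ is triangular with monic diagonal entries, for some }Q\in\GL_d(\C(t)[\tau]).
\end{equation}
Let $s$ be the sum of the degrees of these entries. Choose an irreducible $f\in\F_q[t]$ prime to the denominators in $Q$ and $Q^{-1}$. Let $S\subseteq\C(t)$ be the ring of fractions with denominator prime to $f$; it is stable under twisting. By \eqref{eq:triangular}, $S[\tau]^{1\times d}/S[\tau]^{1\times d}P$ is free of rank $s$ over $S$. Extending scalars to $\Frac(\T)$ and to $S/fS$, we see that $\cM$ has rank $s$ and that $\dim\cM/f\cM=s\deg f$.

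Suppose that $E$ is uniformizable. Then $E[f]\cong\Lambda/f\Lambda$, so $s=r$ by \eqref{eq:torsion}. The module $\cM$ is torsion free, because $m\mapsto mG_+$ embeds it in $(\T\ps{\tau}/\T[\tau])^{1\times d}$. Thus the surjection $\iota$ is injective.

Conversely, suppose that $\iota$ is injective, and let $y\in E(\C)$. Since $1-\tau$ is surjective on $\T$, there is $g\in\T^r$ with $g-g^{(1)}=\nu(y)$. Lemma~\ref{lem:identities} gives $y=P\bigl(Wg+H(y)\bigr)$. Write $Wg+H(y)=\sum_ny_nt^n$. Then $y=\phi_t^{n+1}(y_n)$ and $y_n\to0$. For large $n$ the point $y_n$ lies in the image of $\exp$, and hence so does $y$.
\end{proof}

\subsection{The two expansions of the resolvent}

In this subsection $E$ is uniformizable. Let $Z\coloneqq1*\nu\in\Mat_{r\times d}(\T)$, and let $\zeta_\phi\in(\C\hot\Lambda)^{1\times d}$ be the row with matrix $Z$. Theorem~\ref{teo:main} will show that $\zeta_\phi$ is independent of all choices.

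The next statement imitates the classical formula for the difference of the retarded and advanced Green functions of a linear differential operator.

\begin{prop}\label{prop:green}
The matrix $P$ has an inverse $G_-\in\Mat_d(\T\ls{\sigma})$, and
\begin{equation}\label{eq:green}
G_+-G_-=W\Sigma Z.
\end{equation}
The coefficients of $G_+$ and $G_-$ have entries in $\C(t)$. If $E$ is abelian, those of $G_-$ have entries in $\C[t]$.
\end{prop}
\begin{proof}
The element $1-\tau$ has inverse $\sum_{k\geq0}\tau^k$ in $\T\ps{\tau}$, and inverse $-\sum_{k<0}\tau^k$ in $\T\ls{\sigma}$. Over either ring, \eqref{eq:id1} and \eqref{eq:id2} show that $H+W(1-\tau)^{-1}\nu$ is a two-sided inverse of $P$. The difference of the two inverses is $W\Sigma\nu$, which equals $W\Sigma Z$ by \eqref{eq:Sigma}.

By \eqref{eq:triangular}, $P$ is invertible over $\C(t)\ls{\tau}$ and over $\C(t)\ls{\sigma}$. Inverses over $\Frac(\T)\ls{\tau}$ and $\Frac(\T)\ls{\sigma}$ are unique, so $G_\pm$ have rational coefficients.

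Let $E$ be abelian, and let $\mathbf m$ be a column of generators of $M$ over $\C[t]$. Then $(\tau-\Theta)\mathbf m=0$ for some square matrix $\Theta$ over $\C[t]$. Since $\tau-\Theta$ is invertible over $\C[t]\ls{\sigma}$, we get $\C[t]\ls{\sigma}\otimes_{\C[t][\tau]}M=0$. This says that $P$ has a left inverse over $\C[t]\ls{\sigma}$, which must be $G_-$.
\end{proof}

\begin{teo}\label{teo:universal}
For every discrete $A$-module $L$, the map $\ell\mapsto(1\otimes\ell)\zeta_\phi$ is a bijection $\Hom_A(\Lambda,L)\to\Sf_{\phi^*}(L)$.
\end{teo}
\begin{proof}
Each $\phi_a$ commutes with $P$, hence with $G_\pm$. By \eqref{eq:green} and \eqref{eq:Sigma}, we get $W\Sigma[a]Z=W\Sigma(Z*\phi_a)$. Multiplying on the left by $V$ gives $Z*\phi_a=[a]Z$. Thus $\zeta_\phi\in\Sf_{\phi^*}(\Lambda)$.

Now $\C\hot L$ is a $\T$-module, and its elements fixed by twisting are those of $L$. So the rows $\ell\in(\C\hot L)^{1\times r}$ with $\ell*(1-\tau)=0$ are the $\F_q[t]$-linear maps $\Lambda\to L$. For such $\ell$ we have $\ell*\nu=\ell Z=(1\otimes\ell)\zeta_\phi$. By \eqref{eq:id1}, the assignments $\ell\mapsto\ell*\nu$ and $z\mapsto z*Y$ map between these rows and the rows $z\in(\C\hot L)^{1\times d}$ with $z*P=0$. By \eqref{eq:id2}, they are mutually inverse.

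Finally, let $z=(1\otimes\ell)\zeta_\phi$. Then $z*\phi_a$ corresponds to $\ell\circ a$, and $(1\otimes a)z$ corresponds to $a\circ\ell$. Hence $z\in\Sf_{\phi^*}(L)$ if and only if $\ell$ is $A$-linear.
\end{proof}

\begin{oss}
For abelian modules, Theorem~\ref{teo:universal} is close to Anderson's description of the periods through the dual motive (see \cite{HJ20,Mau18} and \cite{FerT}), and we make no claim of novelty for that case. What matters below is the normalization \eqref{eq:green}.
\end{oss}

\section{Pellarin's identity for Anderson modules}

\subsection{The generating series}

From now on, $\phi_t^{-1}$ denotes the inverse of $\phi_t$ over $\C\ls{\sigma}$.

\begin{prop}\label{prop:Psi}
Let $E$ be uniformizable. The matrices $\phi_t^{-n}$, $n\geq0$, exist, have bounded degree in $\tau$, and tend to $0$ coefficientwise. If $E$ is abelian, they tend to $0$ $\sigma$-adically.

Moreover, $\phi$ extends uniquely to a ring homomorphism $\Psi:\K\to\Mat_d(\C\ls{\sigma})$ with continuous coefficients. Equivalently, $\hat\Phi_c\coloneqq\Psi_c^*$ is the unique such extension of $\phi^*$.
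\end{prop}
\begin{proof}
Comparing powers of $t$ in $PG_-=G_-P=1$ gives $G_-=\sum_{n\geq0}\phi_t^{-n-1}t^n$. The first claims now follow from Proposition~\ref{prop:green}.

For $c=\sum_nc_nt^{-n}\in\F_q\ls{t^{-1}}$, the series $\Psi_c\coloneqq\sum_nc_n\phi_t^{-n}$ converges coefficientwise, and its coefficients are continuous in $c$. Multiplication is coefficientwise continuous on series of bounded degree. So $\Psi$ is a ring homomorphism whose image commutes with $\phi(A)$. It extends to $\K=A\otimes_{\F_q[t]}\F_q\ls{t^{-1}}$ by $\Psi_{ac}\coloneqq\phi_a\Psi_c$. Uniqueness holds because $\Frac(A)$ is dense in $\K$.
\end{proof}

\begin{teo}\label{teo:main}
If $E$ is uniformizable, then $\zeta_\phi$ is the unique element of $(\C\hot\Lambda)^{1\times d}$ that satisfies \eqref{eq:main}. Conversely, let $E$ be any Anderson module. If $\hat\Phi$ exists and some element of $(\C\hot\Lambda)^{1\times d}$ satisfies \eqref{eq:main}, then $E$ is uniformizable.
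\end{teo}
\begin{proof}
In the notation of Lemma~\ref{lem:mu}, identity \eqref{eq:main} reads
\begin{equation}\label{eq:mu}
\mu_c=\Phi_c-\Psi_c.
\end{equation}
Let $E$ be uniformizable. By \eqref{eq:green} and Lemma~\ref{lem:mu}, this holds for $c=t^{-n-1}$ with $n\geq0$. Both sides are $\F_q$-linear and coefficientwise continuous in $c$. Replacing $c$ by $ac$ multiplies both on the left by $\phi_a$. Hence \eqref{eq:mu} holds on all of $\K$. The identity determines $W\Sigma Z$, and so it determines $VW\Sigma Z=\Sigma Z$. This proves uniqueness.

For the converse, put $\Psi_c\coloneqq\hat\Phi_c^*$. The compact group $\F_q\ps{t^{-1}}$ is the increasing union of the closed subgroups $\{c:\deg_\tau\Psi_c\leq k\}$. By Baire's theorem one of them is open, hence of finite index, so one of them is the whole group. Thus $G'\coloneqq\sum_n\Psi_{t^{-n-1}}t^n$ has finite degree in $\tau$.

Let $Z$ be the matrix of the given row. By Lemma~\ref{lem:mu}, $G_+-G'=W\Sigma Z$. If $m\in\T[\tau]^{1\times d}$ satisfies $m(W)=0$, then $mG_+=mG'$ by \eqref{eq:Sigma}. So $mG_+$ is a power series in $\tau$ of finite degree, and $m=(mG_+)P$ vanishes in $\cM$. Proposition~\ref{prop:criterion} shows that $E$ is uniformizable.
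\end{proof}

\subsection{Rationality}

\begin{teo}\label{teo:rational}
Let $E$ be uniformizable. The entries of $\zeta_\phi\cdot\omega_\phi^{(k)}$ are rational for all $k\in\Z$. If $E$ is abelian, they are regular for all $k>0$.
\end{teo}
\begin{proof}
Let $b_1,\dots,b_e$ be a basis of $A$ over $\F_q[t]$. Since $\K/A=\bigoplus_sb_s\,\F_q\ls{t^{-1}}/\F_q[t]$, the map
\[\C\hot\Omega\to\T^e,\qquad h\mapsto\Bigl(\sum_{n\geq0}h(b_st^{-n-1})\,t^n\Bigr)_s\]
is a $\C[t]$-linear isomorphism, and it carries the regular forms onto $\C[t]^e$.

Let $h$ be the $(i,j)$ entry of $\zeta_\phi\cdot\omega_\phi^{(k)}$. By Lemma~\ref{lem:mu} and \eqref{eq:green}, the $s$-th component of its image is the $k$-th twist of the $(j,i)$ entry of $(\phi_{b_s}G_+-\phi_{b_s}G_-)_{-k}$. This lies in $\C(t)$ by Proposition~\ref{prop:green}. If $k>0$, only $G_-$ contributes, and in the abelian case its coefficients are polynomials.
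\end{proof}

\subsection{Comparison with the Hartl--Juschka pairing}

Let $E$ be abelian, and let $N\coloneqq\C[\tau]^{d\times1}$ be its dual motive. Hartl and Juschka \cite{HJ20} constructed a perfect pairing $HJ:\tau M\times N\to\C\otimes\Omega$. Gazda and Maurischat \cite[Thm. 1.2 and \S4]{GM25} proved that it is a residue in $\tau$. In our notation their result reads
\begin{equation}\label{eq:GM}
HJ(m,n)(c)=-(m\Psi_cn)_0\qquad(m\in\tau M,\ n\in N,\ c\in\K).
\end{equation}
The overall sign depends on the normalization of residue duality. With ours, it agrees with the formula for Drinfeld modules in \cite[\S7.8]{Fer25}.

\begin{cor}\label{cor:HJ}
Let $E$ be uniformizable and abelian. For all $m\in\tau M$ and $n\in N$,
\[(\zeta_\phi*n)\cdot m(\omega_\phi)=HJ(m,n).\]
In particular, $n\mapsto\zeta_\phi*n$ embeds $N$ in $\C\hot\Lambda$, and $m\mapsto m(\omega_\phi)$ embeds $\tau M$ in $\C\hot\Hom_A(\Lambda,\Omega)$.
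\end{cor}
\begin{proof}
By Lemma~\ref{lem:mu} and \eqref{eq:Sigma}, the value of the left side at $c$ is $(m\mu_cn)_0$. The series $m\Phi_cn$ has no constant term, so \eqref{eq:mu} turns this value into \eqref{eq:GM}. Injectivity follows because $HJ$ is perfect.
\end{proof}

\section{The dual eigenvector as a lattice sum}

In this section $E$ is uniformizable.

\subsection{Frames}

\begin{Def}
An element $t\in A\setminus\F_q$ is \emph{proper}, for the given coordinates on $E$, if $\phi_t^{-1}\in\Mat_d(\C\ps{\sigma})$.
\end{Def}

\begin{prop}\label{prop:proper}
Let $t\in A\setminus\F_q$. There are coordinates on $E$ for which some power of $t$ is proper. If $E$ is abelian, all large powers of $t$ are proper in any given coordinates.
\end{prop}
\begin{proof}
The abelian case follows from Proposition~\ref{prop:Psi}; it goes back to \cite{Mau21}.

In general, let $\mathcal V\coloneqq\C\ls{\sigma}^{1\times d}$, and let $\psi$ be right multiplication by $\phi_t^{-1}$. Call $L\subseteq\mathcal V$ \emph{admissible} if it is a finitely generated left $\C\ps{\sigma}$-module that spans $\mathcal V$, is stable under a positive power of $\psi$, and satisfies $M\cap L=0$. The degrees of the $\phi_t^{-n}$ are bounded, so $\sigma^k\sum_{n\geq0}\C\ps{\sigma}^{1\times d}\phi_t^{-n}$ is admissible for large $k$. Choose an admissible $L$ for which the finite number $\dim_\C\mathcal V/(M+L)$ is minimal.

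Suppose that $M+L\neq\mathcal V$. Then $\tau L\not\subseteq M+L$, since otherwise $M+L$ would contain every $\tau^kL$. In characteristic $p$, every endomorphism of a finite-dimensional $\C$-vector space has a diagonalizable power. So some power of $\psi$ preserves $L$ and is diagonalizable on $\tau L/L$. One of its eigenvectors is represented by some $v\notin M+L$. Then $L+\C v$ is admissible, which contradicts minimality.

Thus $\mathcal V=M\oplus L$, and $M\cap\tau L\to\tau L/L$ is bijective. A $\C$-basis $m_1,\dots,m_d$ of $M\cap\tau L$ is then a $\C\ps{\sigma}$-basis of $\tau L$. It follows that $\mathcal V=\bigoplus_i\C[\tau]m_i\oplus L$, and so $M=\bigoplus_i\C[\tau]m_i$. In the coordinates $m_1,\dots,m_d$ we have $\tau L=\C\ps{\sigma}^{1\times d}$, and this module is stable under a power of $\psi$.
\end{proof}

\begin{oss}
If $\phi'=g\phi g^{-1}$ with $g\in\GL_d(\C[\tau])$, then $\zeta_\phi=\zeta_{\phi'}*g$ by the uniqueness in Theorem~\ref{teo:main}. So a lattice sum for $\zeta_{\phi'}$ gives one for $\zeta_\phi$, by applying $*g$ to each term.
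\end{oss}

From now on we assume that $t$ is proper. Put
\[U\coloneqq\{m\in M\mid m\phi_t^{-1}\in\sigma\C\ps{\sigma}^{1\times d}\}.\]
If $m\in M$ and $m'$ is the polynomial part of $m\phi_t^{-1}$, then $m-m'\phi_t\in U$. Hence $M=U\oplus M\phi_t$, and $\dim U=r$ by \eqref{eq:torsion}.

\begin{Def}
A \emph{frame} for $t$ is a matrix $u\in\Mat_{r\times d}(\C[\tau])$ whose rows $u_1,\dots,u_r$ form a basis of $U$.
\end{Def}

Fix a frame. When $m$ is a row of $\tau u$ or of the identity matrix, the quotient $m'$ is constant. So there are matrices $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ over $\C$ with
\begin{equation}\label{eq:ABCD}
\tau u=\mathsf Au+\mathsf B\phi_t,\qquad 1=\mathsf Cu+\mathsf D\phi_t.
\end{equation}
This is a twisted version of the state-space realization of a proper transfer function \cite{Kai80}. The matrix $\mathsf A$ is invertible, because $\tau$ is bijective on $\Hom_{\F_q}(E[t],\C)$. We have $\mathsf D^n=(\phi_t^{-n})_0$. By Proposition~\ref{prop:Psi}, $\mathsf D^n\to0$, and $\mathsf D$ is nilpotent if $E$ is abelian.

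\begin{lemma}\label{lem:Upsilon}
The matrix $\Upsilon\coloneqq u(W)$ lies in $\GL_r(\T)$, and
\[\Upsilon^{(1)}=\bigl(\mathsf A+t\mathsf B(1-t\mathsf D)^{-1}\mathsf C\bigr)\Upsilon,\qquad Z=\Upsilon^{-1}(u)_0(\partial_t-t)^{-1}.\]
\end{lemma}
\begin{proof}
The matrix $1-t\mathsf D$ is invertible over $\T$. Applying \eqref{eq:ABCD} to $W$ gives $W=(1-t\mathsf D)^{-1}\mathsf C\Upsilon$, and then the first formula. So every $W^{(k)}$ with $k\geq0$ is a left multiple of $\Upsilon$, and $\Upsilon$ is invertible by Lemma~\ref{lem:surj}.

For the second formula, multiply \eqref{eq:green} on the left by $u$ and take the coefficient of $\tau^0$. The series $uG_-=\sum_nu\phi_t^{-n-1}t^n$ contains only negative powers of $\tau$, so $\Upsilon Z=(uG_+)_0=(u)_0(\partial_t-t)^{-1}$.
\end{proof}

\subsection{The inverse of a period}

\begin{Def}\label{def:Delta}
For $v\in\mathbb{C}_\infty^r$, let $\delta_0(v)\coloneqq\det\bigl(1-\mathsf A^{-1}\diag(v_1^{q-1},\dots,v_r^{q-1})\bigr)$. Set $\delta\coloneqq\delta_0\circ u$ and
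\[\Delta(x)\coloneqq\prod_{n\geq1}\delta\bigl(\exp(\partial_t^{-n}x)\bigr),\qquad\lambda^\vee\coloneqq\Bigl(\frac{\partial\Delta}{\partial x_1}(\lambda),\dots,\frac{\partial\Delta}{\partial x_d}(\lambda)\Bigr)\quad(\lambda\in\Lambda\setminus\{0\}).\]
\end{Def}

The factors tend to $1$ uniformly on bounded sets, so $\Delta$ is entire.

\begin{lemma}\label{lem:finite}
We have $\delta(0)=1$, and $\delta$ vanishes on $E[t]\setminus\{0\}$. For every polynomial $F$ on $E$ of degree at most $k$, there is a polynomial $F^\flat$ such that
\[\sum_{\eta\in E[t]}\delta(y+\eta)F(y+\eta)=F^\flat(\phi_t(y)),\]
and $F^\flat(y)-F(\mathsf Dy)$ has degree less than $k$. Moreover $F^\flat(0)=F(0)$, $1^\flat=1$ and $u_j^\flat=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:ABCD}, $u$ maps $E[t]$ bijectively onto a group $\mathcal H$ of $q^r$ solutions of $v^{(1)}=\mathsf Av$. A nonzero solution $v$ lies in the kernel of the matrix that defines $\delta_0(v)$. This proves the first claim.

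The polynomials in $v$ of degree less than $q$ in each variable form a translation-invariant space of dimension $q^r$, which contains $\delta_0$. By the first claim, the translates $\delta_0(v+h)$, $h\in\mathcal H$, are a Lagrange basis of it. So every $f$ in this space satisfies $f(v)=\sum_hf(-h)\delta_0(v+h)$. Apply this to $v\mapsto f(w-v)$ and set $v=w$. We obtain
\begin{equation}\label{eq:lagrange}
\sum_{h\in\mathcal H}\delta_0(w+h)f(w+h)=f(0).
\end{equation}
In particular $1^\flat=1$ and $u_j^\flat=0$.

For general $F$, put $v=u(y)$ and $y'=\phi_t(y)$, so that $F(y)=F(\mathsf Cv+\mathsf Dy')$. In this polynomial in $(v,y')$, repeatedly replace $v_j^q$ by the linear form $(\mathsf Av+\mathsf By')_j$. Each step lowers the degree of the monomial concerned. We end with $F(y)=\tilde F(v,y')$, where $\tilde F$ has degree less than $q$ in each $v_j$, and $\tilde F(0,y')-F(\mathsf Dy')$ has degree less than $k$. Translation by $E[t]$ fixes $y'$, so \eqref{eq:lagrange} gives $F^\flat(y')=\tilde F(0,y')$. Taking $y=0$ gives $F^\flat(0)=F(0)$.
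\end{proof}

It follows that $\Delta(0)=1$ and that $\Delta$ vanishes on $\Lambda\setminus\{0\}$. Differentiating $\Delta(\partial_tx)=\delta(\exp x)\Delta(x)$ gives
\begin{equation}\label{eq:homog}
(\partial_t\lambda)^\vee=\lambda^\vee\partial_t^{-1}.
\end{equation}

\begin{oss}
For a Drinfeld module every $t$ is proper, and $1,\tau,\dots,\tau^{r-1}$ is a frame. Then $\deg\delta\leq q^r-1$, so Lemma~\ref{lem:finite} forces $\delta(y)=\phi_t(y)/(\theta y)$. Hence $\Delta(x)=\exp(x)/x$ and $\lambda^\vee=\lambda^{-1}$.
\end{oss}

\subsection{The transfer operator}

Let $|\cdot|$ be the maximum norm on $\mathbb{C}_\infty^d$, and put $\|x\|\coloneqq\max_{i\geq0}|(\theta^{-1}\partial_t-1)^ix|$. Then $\|\partial_tx\|=|\theta|\,\|x\|$. This norm is induced from a maximum norm by a linear embedding, so it has an orthonormal basis. Its closed balls $B_\rho$, $\rho\in|\mathbb{C}_\infty^\times|$, are therefore polydiscs.

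Let $\cO_\rho$ be the algebra of $\Lambda$-periodic functions on $\K\Lambda+B_\rho$ that are given by a convergent power series on each coset of $B_\rho$. There are finitely many cosets modulo $\Lambda$, so $\cO_\rho$ is a Banach algebra for the supremum norm. Define
\[(\cR f)(x)\coloneqq\sum_{\lambda\in\Lambda/\partial_t\Lambda}\delta\bigl(\exp(\partial_t^{-1}(x+\lambda))\bigr)\,f\bigl(\partial_t^{-1}(x+\lambda)\bigr).\]
This is a bounded operator $\cO_\rho\to\cO_{|\theta|\rho}$, and by restriction an operator on $\cO_\rho$. It satisfies $(\cR f)(0)=f(0)$, and $\cR(F\circ\exp)=F^\flat\circ\exp$ for every polynomial $F$.

Fix $\rho$ so small that $\exp$ is an analytic automorphism of $B_\rho$. Let $\cO^0\coloneqq\{f\in\cO_\rho\mid f(0)=0\}$, and let $\varepsilon_n$ be the norm of $\cR^n$ on $\cO^0$.

\begin{prop}\label{prop:contract}
The sequence $\varepsilon_n$ tends to $0$.
\end{prop}
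\begin{proof}
Let $\mathcal P\subseteq\cO^0$ consist of the functions $F\circ\exp$, where $F$ is a polynomial with $F(0)=0$. By Lemma~\ref{lem:finite}, $\cR$ preserves the finite-dimensional subspace where $\deg F\leq k$. Its eigenvalues there are nonempty products of eigenvalues of $\mathsf D$, so they have absolute value less than $1$. Thus $\cR^nf\to0$ for each $f\in\mathcal P$.

Next we show that $\mathcal P$ is dense in $\cO^0$. The exponential identifies $\cO_\rho$ with the analytic functions on a finite union of cosets of $B_\rho$. It suffices to approximate the characteristic functions of these cosets by polynomials. In orthonormal coordinates the union lies in $(\Gamma+\mathbb D)^d$, where $\mathbb D\subseteq\C$ is the closed disc of radius $\rho$, and $\Gamma\subseteq\C$ is a finite $\F_q$-subspace with $\Gamma\cap\mathbb D=0$. Let $\ell(y)\coloneqq\prod_{\gamma\in\Gamma\setminus\{0\}}(1-y/\gamma)$. Then $\sup_{\mathbb D}|\ell-1|<1$. Since $y\ell(y)$ is $\Gamma$-periodic, $|\ell|\leq\rho/|\gamma|<1$ on $\gamma+\mathbb D$ for $\gamma\neq0$. So $\ell^{p^n}$ tends to the characteristic function of $\mathbb D$, uniformly on $\Gamma+\mathbb D$. Products of its translates give the required approximations.

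Finally, the restriction $\cO_{|\theta|\rho}\to\cO_\rho$ is a limit, in operator norm, of continuous operators of finite rank: truncate the Taylor series on each coset. So $\cR$ is completely continuous in the sense of \cite{Ser62}. By density we can write $\cR=\mathcal F+\mathcal E$ on $\cO^0$, where $\|\mathcal E\|\leq1/2$ and $\mathcal F$ is continuous of finite rank with image in $\mathcal P$. By the first paragraph, $\|\cR^n\mathcal F\|\to0$. The claim now follows from
\[\cR^n=\mathcal E^n+\sum_{k=0}^{n-1}\cR^{n-1-k}\mathcal F\mathcal E^k.\qedhere\]
\end{proof}

\subsection{Summation over balls}

\begin{teo}\label{teo:eisenstein}
Let $B'_R$ be the closed ball of radius $R$ for any ultrametric norm on the $\C$-vector space $\Lie(E)$, and put $\Lambda_R\coloneqq\Lambda\cap B'_R$. For every frame $u$, uniformly for $x\in B_\rho$,
\begin{equation}\label{eq:cardinal}
\lim_{R\to\infty}\sum_{\lambda\in\Lambda_R}\Delta(x+\lambda)=1,\qquad\lim_{R\to\infty}\sum_{\lambda\in\Lambda_R}\Delta(x+\lambda)[\lambda]=-\Upsilon^{-1}u(\omega_x)\quad\text{in }\T^r.
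\end{equation}
Consequently,
\[\zeta_\phi=-\lim_{R\to\infty}\sum_{\lambda\in\Lambda_R\setminus\{0\}}\lambda^\vee\otimes\lambda.\]
\end{teo}
\begin{proof}
All norms on $\Lie(E)$ are equivalent. So for large $R$ we can choose $n=n(R)$, tending to infinity, such that $\mathcal K\coloneqq\partial_t^{-n}B'_R$ satisfies $B_\rho\subseteq\mathcal K\subseteq B_{\rho'}$, with $\rho'$ independent of $R$. For an entire function $F$, put
\[(\Pi F)(x)\coloneqq\sum_{\lambda\in\Lambda,\ x+\lambda\in\mathcal K}F(x+\lambda).\]
This is an element of $\cO_\rho$ of norm at most $\sup_{B_{\rho'}}|F|$, and $\Pi(\Delta F)(0)=F(0)$.

We have $\Delta(x)=\Delta(\partial_t^{-n}x)\prod_{i=1}^n\delta(\exp(\partial_t^{-i}x))$. Grouping the periods by their class modulo $\partial_t^n\Lambda$, we get for $x\in B_\rho$
\[S_R(F)(x)\coloneqq\sum_{\lambda\in\Lambda_R}\Delta(x+\lambda)F(x+\lambda)=\cR^n\Pi\bigl(\Delta\cdot(F\circ\partial_t^n)\bigr)(x).\]
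Put $f\coloneqq\Pi\Delta$. Then $f-1$ lies in $\cO^0$, and its norm is bounded independently of $R$. Since $\cR1=1$, we get $S_R(1)-1=\cR^n(f-1)=O(\varepsilon_n)$. This proves the first limit.

Now fix $j$. Put $w\coloneqq u_j\circ\exp$ and $F_i\coloneqq w\circ\partial_t^{-i-1}$, so that $u_j(\omega_x)=\sum_{i\geq0}F_i(x)t^i$. We claim that $S_R(F_i)\to0$ uniformly in $i$.

If $i\geq n$, then $S_R(F_i)=\cR^n\Pi(\Delta F_{i-n})$. The functions $\Pi(\Delta F_{i-n})$ lie in $\cO^0$ and are uniformly bounded, so $S_R(F_i)=O(\varepsilon_n)$.

If $i<n$, then $F_i$ is periodic under $\partial_t^{i+1}\Lambda$. Grouping the periods first modulo this sublattice gives
\[S_R(F_i)=\cR^{i+1}\bigl(w\cdot\cR^{n-i-1}f\bigr)=\cR^{i+1}\bigl(w\cdot\cR^{n-i-1}(f-1)\bigr).\]
The second equality holds because $\cR1=1$ and $\cR w=0$. Hence $S_R(F_i)=O(\varepsilon_{i+1}\varepsilon_{n-i-1})$. One of the two indices is at least $n/2$, so Proposition~\ref{prop:contract} proves the claim.

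Thus $\sum_{\lambda\in\Lambda_R}\Delta(x+\lambda)\,u(\omega_{x+\lambda})$ tends to $0$ in $\T^r$, uniformly in $x$. Since $u(\omega_{x+\lambda})=u(\omega_x)+\Upsilon[\lambda]$, the second limit follows from the first.

By Cauchy's inequalities, we may take the linear terms at $x=0$ in the second limit. The linear term of $u(\omega_x)$ is $(u)_0(\partial_t-t)^{-1}x$. Therefore $\sum_{\lambda\in\Lambda_R\setminus\{0\}}[\lambda]\lambda^\vee$ tends to $-\Upsilon^{-1}(u)_0(\partial_t-t)^{-1}$, which is $-Z$ by Lemma~\ref{lem:Upsilon}.
\end{proof}

\subsection{Unconditional convergence and the logarithm}

For an arbitrary frame we do not claim that $\lambda^\vee$ tends to $0$. This can always be arranged by changing the frame.

\begin{teo}\label{teo:decay}
There are $\kappa\in(0,1)$, an integer $s\geq1$ and a frame for $t^s$ such that $|\lambda^\vee|=O(\|\lambda\|^{-\kappa})$. For this frame, the series $\zeta_\phi=-\sum_{\lambda\neq0}\lambda^\vee\otimes\lambda$ converges unconditionally. If $E$ is abelian, any $\kappa\in(0,1)$ can be prescribed.
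\end{teo}
\begin{proof}
\emph{Choice of $\kappa$.} Start from any frame $u$ for $t$. The series $\Upsilon$ converges on the open disc of radius $|\theta|$, and $\det\Upsilon$ has no zero on the closed unit disc. So there is $\beta$ with $1<\beta<|\theta|$ such that $\det\Upsilon$ has no zero on the closed disc of radius $\beta$. Take any $\kappa>0$ with $|\theta|^\kappa<\beta$.

If $E$ is abelian, every $\beta\in(1,|\theta|)$ works. Indeed, $\mathsf D$ is nilpotent, so by Lemma~\ref{lem:Upsilon} the quotient $\det\Upsilon^{(1)}/\det\Upsilon$ is a polynomial. A zero $\xi$ of $\det\Upsilon$ with $1<|\xi|<|\theta|$ would then give infinitely many zeros $\xi^{1/q^n}$ in a closed disc, which is impossible.

\emph{Choice of the frame.} Write $\Upsilon^{-1}u(\omega_x)=\sum_{i\geq0}(g_{i1}(x),\dots,g_{ir}(x))^\top t^i$. The $g_{ij}$ are entire and $\F_q$-linear. For a period $\lambda$ the left side is $[\lambda]$, so $g_{ij}(\lambda)\in\F_q$ is the coefficient of $\partial_t^i\pi_j$ in $\lambda$. Put $R_0\coloneqq\max(1,\|\pi_1\|,\dots,\|\pi_r\|)$. Taking Gauss norms of radius $\beta$, we find $c_0\geq1$ such that
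\begin{equation}\label{eq:gbound}
|g_{ij}(x)|\leq c_0\,\beta^{-i}\|x\|\qquad\text{for }\|x\|\leq R_0.
\end{equation}

Let $s\geq1$. Then $t^s$ is proper, and the rows of $u,u\phi_t,\dots,u\phi_t^{s-1}$ form a frame for it. Evaluating this frame at $\exp(\partial_t^{-s}x)$ gives the first $s$ coefficients of $u(\omega_x)$. These differ from the $g_{ij}(x)$ with $i<s$ by an invertible linear map. Hence there is a frame $(h_{ij})$ for $t^s$ with $h_{ij}(\exp(\partial_t^{-s}x))=g_{ij}(x)$. It maps $E[t^s]$ onto $\F_q^{rs}$, so its matrix $\mathsf A$ is the identity. For this frame,
\[\Delta(x)=\prod_{n\geq0}\Delta_0(\partial_t^{-sn}x),\qquad\text{where }\Delta_0\coloneqq\prod_{i<s}\prod_{j=1}^r\bigl(1-g_{ij}^{q-1}\bigr).\]

\emph{The estimate.} Let $\lambda=\sum_k\partial_t^k\lambda_k\neq0$, with digits $\lambda_k\in\bigoplus_j\F_q\pi_j$. Let $x=\lambda+x_0$ with $\|x_0\|\leq1$. Cut the indices $k$ into blocks $I_n\coloneqq[sn,sn+s)$. From each block that contains a nonzero digit, select the largest index of such a digit. Call the selected indices $k_1<\dots<k_m$, and put $k_0\coloneqq0$. We have
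\[\partial_t^{-sn}x=\sum_{k\geq sn}\partial_t^{k-sn}\lambda_k+z_n,\qquad z_n\coloneqq\partial_t^{-sn}\Bigl(x_0+\sum_{k<sn}\partial_t^k\lambda_k\Bigr).\]
Here $\|z_n\|\leq R_0$ for all $n$, and $\|z_n\|\leq R_0\beta^{k_{l-1}-sn}$ if $k_l\in I_n$ with $l\geq1$.

For $\epsilon\in\F_q$ and $\xi\in\C$ we have $|1-(\epsilon+\xi)^{q-1}|\leq\max(1,|\xi|)^{q-1}$. When $\epsilon\neq0$, this bound may be multiplied by $|\xi|$. By \eqref{eq:gbound}, for all $n$,
\[|\Delta_0(\partial_t^{-sn}x)|\leq c_1\coloneqq\prod_{i\geq0}\max(1,c_0R_0\beta^{-i})^{r(q-1)}.\]
If $k_l\in I_n$ with $l\geq1$, one factor with $i=k_l-sn$ has $\epsilon\neq0$. This gives the better bound
\[|\Delta_0(\partial_t^{-sn}x)|\leq c_1c_0\beta^{sn-k_l}\|z_n\|\leq c_2\,\beta^{k_{l-1}-k_l},\qquad c_2\coloneqq c_0c_1R_0.\]
The constant $c_2$ does not depend on $s$. The product of the factors with $sn>k_m$ is a value of $\Delta$ at a point of norm at most $R_0$, so it is bounded by a constant $c(s)$. Multiplying all these bounds, we obtain
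\[|\Delta(x)|\leq c(s)\,c_2^{1+k_m/s}\,\beta^{-k_m}.\]
Choose $s$ so large that $c_2^{1/s}\leq\beta|\theta|^{-\kappa}$. Since $\|\lambda\|\leq R_0|\theta|^{k_m}$, we get $|\Delta|=O(\|\lambda\|^{-\kappa})$ on $\lambda+B_1$. Cauchy's inequality gives the same bound for $\lambda^\vee$. The value of the sum is given by Theorem~\ref{teo:eisenstein}.
\end{proof}

The following corollary extends the classical formula $l_k=-\sum_{\lambda\neq0}\lambda^{1-q^k}$ for Drinfeld modules.

\begin{cor}\label{cor:log}
Choose $\kappa$ and a frame as in Theorem~\ref{teo:decay}. For every $k$ with $\kappa q^k>1$,
\[l_k=-\sum_{\lambda\in\Lambda\setminus\{0\}}\lambda\,(\lambda^\vee)^{(k)}\in\Mat_d(\C).\]
If $E$ is abelian, the frame can be chosen so that this holds for all $k\geq1$.
\end{cor}
\begin{proof}
Take the coefficient of $\tau^k$ in \eqref{eq:mu}, with $c=t^{-n}$. Since $t$ is proper and $k\geq1$, we have $(\Psi_c)_k=0$. Multiplying on the left by $\partial_t^n$ gives
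\[-\sum_{\lambda\neq0}\partial_t^n\exp(\partial_t^{-n}\lambda)\,(\lambda^\vee)^{(k)}=\sum_{i=0}^k\partial_t^ne_i\,(\partial_t^{-n}l_{k-i})^{(i)}.\]
As $n\to\infty$, the right side tends to $l_k$, and $\partial_t^n\exp(\partial_t^{-n}\lambda)$ tends to $\lambda$. On $\K\Lambda$ the exponential is bounded, so $\|\exp x\|=O(\|x\|)$ there. The general term on the left is thus $O(\|\lambda\|^{1-\kappa q^k})$, uniformly in $n$, and we may pass to the limit termwise.
\end{proof}

\section{Explicit examples}\label{sec:examples}

In this section $A=\F_q[t]$. For $|\alpha|>1$, put
\[f_\alpha\coloneqq(-\alpha)^{1/(q-1)}\prod_{i\geq0}\bigl(1-t/\alpha^{q^i}\bigr)^{-1}\in\T^\times,\qquad\text{so that }f_\alpha^{(1)}=(t-\alpha)f_\alpha.\]
Thus $f_\theta$ is the Anderson--Thakur function. We use the fact that the solutions of $P(y)=0$ in $\T^d$ are exactly the $\omega_\lambda$ with $\lambda\in\Lambda$ \cite[Thm. 3.11]{GM21}.

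\subsection{Tensor powers of the Carlitz module}

The $d$-th tensor power of the Carlitz module is given by
\[\phi_t(y)=(\theta y_1+y_2,\ \dots,\ \theta y_{d-1}+y_d,\ \theta y_d+y_1^q)^\top.\]
It is uniformizable of rank one \cite{AT90}. For a suitable generator $\pi$ of $\Lambda$ we have $W=f_\theta^d\,(1,t-\theta,\dots,(t-\theta)^{d-1})^\top$. The matrix $\diag(1,\dots,1,\sigma)\phi_t$ lies in $\GL_d(\C\ps{\sigma})$, so $t$ is proper. The coordinate $y_1$ is a frame, with $\mathsf A=(-\theta)^d$. Lemma~\ref{lem:Upsilon} gives
\begin{equation}\label{eq:carlitz}
Z_i=-\frac{1}{(t-\theta)^if_\theta^d},\qquad\zeta_{\phi,i}\cdot\omega_{\phi,j}=-(t-\theta)^{j-i-1}dt.
\end{equation}

Put $\xi\coloneqq f_\theta(0)^d$, and for $a\in A$ write $\xi^{-1}af_\theta^d=\sum_kc_k(a)t^k$. If $a(0)\neq0$, the first factor of $\Delta$ vanishes at $\partial_a\pi$. Differentiating it gives
\[(\partial_a\pi)^\vee=\frac{(1,0,\dots,0)\,\partial_t^{-1}}{\xi\,a(0)}\prod_{k\geq1}\bigl(1-c_k(a)^{q-1}\bigr).\]
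Together with \eqref{eq:homog}, this determines every summand. The next statement shows that the homogeneity \eqref{eq:homog} cannot be extended from $t$ to all of $A$, whatever summand is used.

\begin{prop}
Let $d\geq2$. There is no function $\gamma:\Lambda\setminus\{0\}\to\mathbb{C}_\infty^{1\times d}$ such that $\gamma(\partial_a\lambda)=\gamma(\lambda)\partial_a^{-1}$ for all $a\neq0$ and $\zeta_\phi=-\sum_{\lambda\neq0}\gamma(\lambda)\otimes\lambda$.
\end{prop}
\begin{proof}
The matrices $\partial_a$ are upper triangular, so $Z_1$ would be a constant multiple of $\sum_{a\neq0}a(t)/a(\theta)$. By the case $d=1$, it would then be a constant multiple of $1/((t-\theta)f_\theta)$. This contradicts \eqref{eq:carlitz}.
\end{proof}

\subsection{A non-abelian family}

Let $|\alpha|>1$, with $\alpha\neq\theta^{q^i}$ for all $i\in\Z$. Define $E_\alpha$ by
\[\phi_t\coloneqq\begin{pmatrix}2\theta-\alpha+\tau&-(\alpha-\theta)^2\\1&\alpha\end{pmatrix}.\]
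The matrix $\partial_t$ has trace $2\theta$ and determinant $\theta^2$, so $E_\alpha$ is an Anderson module.

\begin{prop}
The module $E_\alpha$ is uniformizable, and
\[\zeta_{\phi,1}\cdot\omega_{\phi,2}^{(1)}=-\frac{dt}{t-\alpha^q}.\]
The isomorphism class of the triple $(\Lie(E_\alpha),\partial_t,\Lambda)$ does not depend on $\alpha$, whereas $\zeta_\phi$ determines the Frobenius orbit of $\alpha$.
\end{prop}
\begin{proof}
The equation $P(y)=0$ is equivalent to $y_1=(t-\alpha)y_2$ and $y_1^{(1)}=(t-\theta)^2y_2$. Hence $r=1$, and we may take $W=(F,F/(t-\alpha))^\top$ with $F\coloneqq f_\theta^2/f_\alpha$. Since $t-\alpha\in\T^\times$, the same relations show that the first coordinate generates $\cM$ over $\T$. So $\iota$ is injective, and $E_\alpha$ is uniformizable by Proposition~\ref{prop:criterion}.

The matrix $\diag(\sigma,1)\phi_t$ lies in $\GL_2(\C\ps{\sigma})$, so $t$ is proper, and $y_1$ is a frame. Lemma~\ref{lem:Upsilon} gives
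\[Z=\frac{\bigl(\alpha-t,\ (\alpha-\theta)^2\bigr)}{(t-\theta)^2F}.\]
In particular $Z_1=-1/F^{(1)}$, which yields the dot product. The poles of $Z$ are the points $\alpha^{q^i}$ with $i\geq0$, so they determine the orbit of $\alpha$.

Finally, the principal part of $W=\omega_{\pi_1}$ at $t=\theta$ is $(\partial_t-t)^{-1}\pi_1$. As $F$ has a double pole there, $(\partial_t-\theta)\pi_1\neq0$. So the triple is isomorphic to $\bigl(\C[t]/(t-\theta)^2,\ t,\ \F_q[t]\bigr)$ for every $\alpha$.
\end{proof}

The form above is not regular, so $E_\alpha$ is not abelian by Theorem~\ref{teo:rational}. Thus the second part of that theorem does not extend to all uniformizable modules. Likewise, no formula involving only $\Lambda\subseteq\Lie(E)$ and the action $\partial$ can give $\zeta_\phi$ for all of them.

\begin{thebibliography}{99}
\bibitem{And86} G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. 53 (1986), 457--502.
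\bibitem{AT90} G.~W. Anderson and D.~S. Thakur, \emph{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. 132 (1990), 159--191.
\bibitem{BP26} A.~Bassil and M.~Papanikolas, \emph{Dual Gauss-Thakur sums for Drinfeld modules}, arXiv:2611.24675.
\bibitem{CG21} Y.-T. Chen and O.~Gezmi\c{s}, \emph{On Drinfeld modular forms of higher rank and quasi-periodic functions}, arXiv:2101.11819.
\bibitem{Con00} K.~Conrad, \emph{The digit principle}, J. Number Theory 84 (2000), 230--257.
\bibitem{DD89} G.~Deslauriers and S.~Dubuc, \emph{Symmetric iterative interpolation processes}, Constr. Approx. 5 (1989), 49--68.
\bibitem{Fer25} G.~H. Ferraro, \emph{A duality result about special functions for Drinfeld modules of arbitrary rank}, Res. Math. Sci. 12 (2025), article 23; arXiv:2303.11468.
\bibitem{FerT} G.~H. Ferraro, \emph{Functional identities of certain zeta-like functions associated to Drinfeld $A$-modules}, Ph.D. thesis, Sapienza Universit\`a di Roma.
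\bibitem{GM21} Q.~Gazda and A.~Maurischat, \emph{Special functions and Gauss-Thakur sums in higher rank and dimension}, J. Reine Angew. Math. 773 (2021), 231--261.
\bibitem{GM25} Q.~Gazda and A.~Maurischat, \emph{Pairing Anderson motives via formal residues in the Frobenius endomorphism}, arXiv:2504.01926.
\bibitem{GP18} N.~Green and M.~Papanikolas, \emph{Special $L$-values and shtuka functions for Drinfeld modules on elliptic curves}, Res. Math. Sci. 5 (2018), article 4.
\bibitem{HJ20} U.~Hartl and A.-K. Juschka, \emph{Pink's theory of Hodge structures and the Hodge conjecture over function fields}, arXiv:1607.01412.
\bibitem{HYY26} C.~Hu, S.~S.-T. Yau and L.~Yu, \emph{Pellarin's identity, Carlitz period, and Anderson generating functions over arbitrary curves}, arXiv:2610.03134.
\bibitem{Kai80} T.~Kailath, \emph{Linear Systems}, Prentice-Hall, 1980.
\bibitem{Law91} W.~M. Lawton, \emph{Necessary and sufficient conditions for constructing orthonormal wavelet bases}, J. Math. Phys. 32 (1991), 57--61.
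\bibitem{Mau18} A.~Maurischat, \emph{Periods of $t$-modules as special values}, arXiv:1802.03233.
\bibitem{Mau21} A.~Maurischat, \emph{Abelian equals $A$-finite for Anderson $A$-modules}, arXiv:2110.11114.
\bibitem{Mau24} A.~Maurischat, \emph{Non-abelian Anderson $A$-modules: comparison isomorphisms and Galois representations}, arXiv:2408.07328.
\bibitem{Pel12} F.~Pellarin, \emph{Values of certain $L$-series in positive characteristic}, Ann. of Math. 176 (2012), 2055--2093.
\bibitem{PP16} F.~Pellarin and R.~Perkins, \emph{On certain generating functions in positive characteristic}, arXiv:1409.6006.
\bibitem{Poo96} B.~Poonen, \emph{Fractional power series and pairings on Drinfeld modules}, J. Amer. Math. Soc. 9 (1996), 783--812.
\bibitem{Ser62} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES 12 (1962), 69--85.
\end{thebibliography}

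\end{document}
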